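\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{th:gap}}
\newtheorem*{introB}{Corollary \ref{co:split}}
\newtheorem*{introC}{Corollary \ref{co:stable}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\Au}{\mathcal{A}_\mu}
\newcommand{\dAu}{\, d\mathcal{A}_\mu}
\DeclareMathOperator{\Ind}{Index_{1^\perp}}

\begin{document}

\title[The Index Gap in Gaussian Space]{A Short Proof of the Index Gap for the Isoperimetric Problem in Gaussian Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma^n\subset\R^{n+1}$ be a two-sided, properly immersed hypersurface of finite Gaussian area with $H=\la x,N\ra/2+C$. McGonagle and Ross proved that if $\Sigma$ is non-planar, then its index for volume preserving variations is neither $0$ nor $1$, and that index at most $n$ forces $\Sigma$ to split off a linear factor. We give a short proof of a stronger and sharp statement: every non-planar $\Sigma$ has index at least $n+1$. The proof consists of one pointwise identity for the functions $c+\la v,x+CN\ra$ and one cut-off. No splitting argument is needed.
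\end{abstract}

\maketitle

\section*{Introduction}

Let $\mathcal A$ denote $n$-dimensional area, $n\geq1$, and let $d\Au=e^{-|x|^2/4}\,d\mathcal A$ be Gaussian area. Throughout, $\Sigma$ is a non-empty smooth hypersurface without boundary, properly immersed in $\R^{n+1}$, with a global unit normal $N$ and with $\Au(\Sigma)<\infty$. It may be disconnected. We always assume that $\Sigma$ is critical for $\Au$ among variations that fix Gaussian volume, which means that
\begin{equation}\label{eq:H}
H=\tfrac12\la x,N\ra+C
\end{equation}
for a constant $C$. The second variation is then the quadratic form
\begin{equation}\label{eq:Q}
Q(w)=\int_\Sigma\Big(|\nabla w|^2-\big(|A|^2+\tfrac12\big)w^2\Big)\dAu,
\qquad w\in C_0^\infty(\Sigma),
\end{equation}
restricted to $1^\perp=\{w\in C_0^\infty(\Sigma):\int_\Sigma w\dAu=0\}$. We write $\Ind Q$ for the supremum of the dimensions of the subspaces of $1^\perp$ on which $Q$ is negative definite. We call $\Sigma$ \emph{stable} if $\Ind Q=0$, and \emph{non-planar} if $A\not\equiv0$.

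By the theorem of Borell \cite{Bo} and Sudakov--Tsirel'son \cite{ST}, half-spaces have the least Gaussian perimeter for their Gaussian volume. McGonagle--Ross \cite[Corollary 4.8]{MR} found a second order counterpart, which we recover in the following form.

\begin{introC}
$\Sigma$ is stable if and only if it is a hyperplane. If $\Sigma$ is connected or non-planar, then $\Ind Q\neq1$.
\end{introC}

They deduce this from their main theorem \cite[Theorem 4.6]{MR}, which is the next statement.

\begin{introB}
Let $\Sigma$ be non-planar. If $\Ind Q\leq n$, then $\Sigma$ is a product $\Sigma_0\times\R^i$ with $n+1-\Ind Q\leq i\leq n$. Moreover, $\Ind Q\notin\{0,1\}$.
\end{introB}

It turns out to be easier to prove more. The case $\Ind Q\leq n$ never occurs.

\begin{introA}
If $\Sigma$ is non-planar, then $\Ind Q\geq n+1$.
\end{introA}

Spheres and cylinders of suitable radii have index exactly $n+1$.

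The idea is to test $Q$ with affine functions, corrected by a translation. Given $\ell=c+\la v,x\ra$, put $u=\ell+C\la v,N\ra$. If $\Sigma$ is compact, then
\begin{equation}\label{eq:compact}
Q(u)=-\int_\Sigma\Big(|A|^2\ell^2+\tfrac12\big(c-C\la v,N\ra\big)^2\Big)\dAu .
\end{equation}
A non-zero affine function cannot vanish on a curved piece of hypersurface. So we get $n+2$ negative directions, and the volume constraint costs at most one of them. For non-compact $\Sigma$, a cut-off adds an error that is bounded by a multiple of the Gaussian area outside a large ball.

Let us compare this with earlier arguments. McGonagle--Ross use the span of $1$ and the functions $\la v,N\ra$. Its dimension depends on $\Sigma$, so they must determine that dimension, check that it survives the cut-off, and convert the missing dimensions into a linear factor. Alencar--Rocha \cite{AR} carry that method over to shrinking Ricci solitons, and Rosales \cite{Ro} classifies stable sets for log-concave perturbations of the Gaussian. Our test space has the same dimension for every non-planar $\Sigma$, and this is read off from the negativity of $Q$. From \cite{MR} we keep the radial cut-off, the absorption of its error by the Cauchy--Schwarz inequality, and the final intersection with $1^\perp$, but we rely on none of the results of that paper.

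For self-shrinkers ($C=0$), Theorem \ref{th:gap} is known: Hussey \cite{Hu} in the embedded case and Impera \cite{Im} in the immersed case showed that the unconstrained index is at least $n+2$. Impera supplements $1$ and $\la v,N\ra$ with functions $H\la v,x\ra$, using spectral theory and the fact that $H$ is an eigenfunction of the Jacobi operator when $C=0$. Test functions that combine the position vector with the normal are familiar from constant mean curvature hypersurfaces of the round sphere. See Barbosa--do Carmo--Eschenburg \cite{BCE}, and Perdomo--Brasil \cite{PB} for an analogous index gap there. To our knowledge, Theorem \ref{th:gap} and formula \eqref{eq:compact} are new for $C\neq0$.

\subsection{Conventions and Notation}

Our signs are $A(X,Y)=\la\nabla_XN,Y\ra$ and $H=\operatorname{tr}A$. The position vector is $x$, and $x^T$ is its projection to $T\Sigma$. The drift Laplacian and the Jacobi operator are
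\[
\cL=\Delta-\tfrac12\nabla_{x^T},\qquad L=\cL+|A|^2+\tfrac12 .
\]
If $f$ and $g$ are smooth and $f$ has compact support, the divergence theorem gives
\begin{equation}\label{eq:parts}
\int_\Sigma f\,\cL g\dAu=-\int_\Sigma\la\nabla f,\nabla g\ra\dAu .
\end{equation}

Let $B_R=\{|x|<R\}$. For $R\geq1$, we fix a smooth function $\phi_R$ of $|x|$, with values in $[0,1]$, that equals $1$ on $B_R$, vanishes outside $B_{2R}$, and has $|\nabla\phi_R|\leq2/R$. Its restriction to $\Sigma$ has compact support because the immersion is proper.

\subsection{Structure of This Paper}

Section \ref{sc:eq} derives the equations for $x$ and $N$. Section \ref{sc:flat} treats the case $A\equiv0$ and is needed only for Corollary \ref{co:stable}. Section \ref{sc:index} proves Theorem \ref{th:gap} and the two corollaries.

\section{The Position Vector and the Normal}\label{sc:eq}

The curvature condition enters through two standard equations; see Colding--Minicozzi \cite{CM} for $C=0$ and \cite{CW,MR} for general $C$.

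\begin{lemma}\label{lm:eq}
Componentwise, $\cL x=-\frac12x-CN$ and $\cL N=-|A|^2N$.
\end{lemma}

\begin{proof}
On any hypersurface we have $\Delta x=-HN$ and, by the Codazzi equation, $\Delta N=\nabla H-|A|^2N$. By \eqref{eq:H},
\[
\cL x=-HN-\tfrac12x^T=-\tfrac12x-CN .
\]
Differentiating \eqref{eq:H} along a tangent vector $X$ gives $\la\nabla H,X\ra=\frac12A(X,x^T)$. Thus $\nabla H=\frac12\nabla_{x^T}N$, and so $\cL N=-|A|^2N$.
\end{proof}

\section{Index of Unions of Hyperplanes}\label{sc:flat}

Here we use the classical Gaussian Poincar\'e inequality \cite[Section 4.1]{BGL}: if $w\in C_0^\infty(\R^n)$ and $\int w\,e^{-|y|^2/4}\,dy=0$, then
\begin{equation}\label{eq:poincare}
\int_{\R^n}|\nabla w|^2e^{-|y|^2/4}\,dy\geq\frac12\int_{\R^n}w^2e^{-|y|^2/4}\,dy .
\end{equation}

\begin{lemma}\label{lm:flat}
If $A\equiv0$, then $\Sigma$ has a finite number $k$ of components, each is a hyperplane, and $\Ind Q=k-1$.
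\end{lemma}

\begin{proof}
On a component $P$, the normal is constant and $\la x,N\ra=-2C$. So $P$ maps to a hyperplane by a proper local diffeomorphism, which is a covering and hence a diffeomorphism. In the coordinate $y=x^T$, the weight on $P$ is $e^{-C^2}e^{-|y|^2/4}$. All components therefore have the same Gaussian area, and $k<\infty$.

By \eqref{eq:poincare}, $Q\geq0$ on the functions that have mean zero on every component. These have codimension $k-1$ in $1^\perp$, so $\Ind Q\leq k-1$. Conversely, $Q(\phi_R\mathbf 1_P)\to-\frac12\Au(P)$ as $R\to\infty$. The $k$ functions $\phi_R\mathbf 1_P$ have disjoint supports, so for large $R$ the form $Q$ is negative definite on their span. Intersecting with $1^\perp$ gives $\Ind Q\geq k-1$.
\end{proof}

\section{Index of Non-planar Hypersurfaces}\label{sc:index}

To $\xi=(c,v)\in\R\times\R^{n+1}$ we attach three functions on $\Sigma$, each linear in $\xi$:
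\[
\ell=c+\la v,x\ra,\qquad h=c-C\la v,N\ra,\qquad u=\ell+C\la v,N\ra .
\]

\begin{lemma}\label{lm:key}
At every point of $\Sigma$,
\begin{equation}\label{eq:key}
uLu=|A|^2\ell^2+\tfrac12h^2+\big(\ell\,\cL h-h\,\cL\ell\big).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lm:eq} says that $\cL\ell=\frac12(h-u)$ and $\cL h=|A|^2(u-\ell)$. Hence the right side of \eqref{eq:key} equals $u\big(|A|^2\ell+\frac12h\big)$. Since $u=\ell-h+c$, we also have
\[
Lu=\cL\ell-\cL h+\big(|A|^2+\tfrac12\big)u=|A|^2\ell+\tfrac12h .\qedhere
\]
\end{proof}

When $\Sigma$ is compact, the last term of \eqref{eq:key} integrates to zero, which gives \eqref{eq:compact}. In general we integrate against $\phi_R^2$.

\begin{theorem}\label{th:gap}
Let $\Sigma\subset\R^{n+1}$ be a smooth, two-sided, properly immersed hypersurface without boundary, with $\Au(\Sigma)<\infty$ and $H=\frac12\la x,N\ra+C$. If $\Sigma$ is non-planar, then $\Ind Q\geq n+1$.
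\end{theorem}

\begin{proof}
Let $|\xi|=1$, $R\geq1$, and $\phi=\phi_R$. Since $|\nabla(\phi u)|^2=u^2|\nabla\phi|^2+\la\nabla(\phi^2u),\nabla u\ra$, formula \eqref{eq:parts} gives $Q(\phi u)=\int_\Sigma(u^2|\nabla\phi|^2-\phi^2uLu)\dAu$. Insert \eqref{eq:key} and apply \eqref{eq:parts} to its last term:
\begin{equation}\label{eq:cut}
Q(\phi u)=\int_\Sigma\Big(u^2|\nabla\phi|^2-\phi^2|A|^2\ell^2-\tfrac12\phi^2h^2
+2\phi\la\nabla\phi,\ell\nabla h-h\nabla\ell\ra\Big)\dAu .
\end{equation}

Inside $B_R$, where $\phi=1$, the integrand is at most $-|A|^2\ell^2$. Outside $B_R$, we use $|\nabla h|\leq|C||A|$ and $|\nabla\ell|\leq1$ to get
\[
2\phi\la\nabla\phi,\ell\nabla h-h\nabla\ell\ra
\leq\big(\phi^2|A|^2\ell^2+C^2|\nabla\phi|^2\big)+\big(\tfrac12\phi^2h^2+2|\nabla\phi|^2\big).
\]
So there the integrand is at most $(u^2+C^2+2)|\nabla\phi|^2$. This is bounded by a constant $D$ depending only on $C$, because $|\nabla\phi|\leq2/R$ and $|u|\leq(3+|C|)R$ on the support of $\phi$. Therefore
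\begin{equation}\label{eq:main}
Q(\phi u)\leq-\int_{\Sigma\cap B_R}|A|^2\ell^2\dAu+D\,\Au(\Sigma\setminus B_R).
\end{equation}

Fix a non-empty, relatively compact open set $U\subset\Sigma$ on which $|A|>0$. It lies in no hyperplane, so $\ell$ does not vanish identically on $U$. Hence the quadratic form $\xi\mapsto\int_U|A|^2\ell^2\dAu$ has a minimum $\delta>0$ on the unit sphere. Since $\Au(\Sigma)<\infty$, we can choose $R$ with $U\subset\Sigma\cap B_R$ and $D\,\Au(\Sigma\setminus B_R)<\delta$.

By \eqref{eq:main} and homogeneity, $Q(\phi u)<0$ for every $\xi\neq0$. Thus the linear map $\xi\mapsto\phi u$ is injective, and $Q$ is negative definite on its $(n+2)$-dimensional image. This image meets $1^\perp$ in a subspace of dimension at least $n+1$.
\end{proof}

\begin{remark}
The bound is sharp, and it is attained by products as well as by spheres (for the latter, see also \cite[Remark 4.7]{MR}). For $1\leq k\leq n$, the cylinder $S^k_r\times\R^{n-k}$ satisfies \eqref{eq:H} with $C=k/r-r/2$. Products of spherical harmonics of degree $j$ and Hermite polynomials of degree $m$ form a complete system of eigenfunctions of $-L$, with eigenvalues
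\[
\frac{j(j+k-1)-k}{r^2}+\frac{m-1}{2}.
\]
If $2k\leq r^2\leq2k+4$, the negative ones come from $(j,m)=(0,0)$, $(1,0)$ and $(0,1)$, with multiplicities $1$, $k+1$ and $n-k$. The first belongs to the constants, so $\Ind Q=n+1$.
\end{remark}

\begin{corollary}[{\cite[Theorem 4.6]{MR}}]\label{co:split}
Let $\Sigma$ be non-planar. If $\Ind Q\leq n$, then $\Sigma$ is a product $\Sigma_0\times\R^i$ with $n+1-\Ind Q\leq i\leq n$. Moreover, $\Ind Q\notin\{0,1\}$.
\end{corollary}

\begin{proof}
Theorem \ref{th:gap} gives $\Ind Q\geq n+1\geq2$. This proves the second assertion, and the first holds because its hypothesis is never satisfied.
\end{proof}

\begin{corollary}\label{co:stable}
$\Sigma$ is stable if and only if it is a hyperplane. If $\Sigma$ is connected or non-planar, then $\Ind Q\neq1$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:gap} and Lemma \ref{lm:flat}, for $0\leq m\leq n$ we have $\Ind Q=m$ exactly when $\Sigma$ consists of $m+1$ hyperplanes. Take $m=0$ and $m=1$.
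\end{proof}

\begin{remark}
The proviso ``connected or non-planar'' is not stated in \cite[Corollary 4.8]{MR}, but it is needed. With the outward normal, the boundary of the slab $\{|x_1|\leq a\}$ satisfies \eqref{eq:H} with $C=-a/2$, and it has index $1$ by Lemma \ref{lm:flat}. The same example shows that ``non-planar'' in \cite[Theorem 4.6]{MR} has to mean $A\not\equiv0$, which is how the proof there uses it.
\end{remark}

\end{document}
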